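\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\regions}{\mathcal{D}}
\newcommand{\ply}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\etal}{\textit{et al.}}

\newtheorem{observation}{Observation}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Exact Barrier Resilience\\ for Similarly Sized Fat Regions of Bounded Ply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{barrier resilience} of two points, with respect to $n$ regions in the plane, is the least number of regions met by a path between them. For similarly sized $\beta$-fat regions with ply $\ply$ and $O(1)$ pairwise boundary intersections, Korman, L\"offler, Silveira and Strash gave a $(1+\eps)$-approximation that takes $2^{O(\ply^4\beta^8\eps^{-4}\log(\beta\ply/\eps))}n^5$ time. We compute the resilience \emph{exactly} in $2^{O(\ply\beta^2)}n^4$ time, and show that the exponent $\ply\beta^2$ is optimal under the Exponential Time Hypothesis. In particular, the problem is polynomial for unit disks of ply $O(\log n)$. The algorithm applies to arbitrary connected regions, and runs in polynomial time when each region intersects a bounded number of others. This answers, in the plane, a question of Hauser and of Erickson and LaValle.
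\end{abstract}

\section{Introduction}

Let $\regions$ be a collection of $n$ connected regions in the plane, and let $p$ and $q$ be two points. In the \emph{barrier resilience} problem we look for a path from $p$ to $q$ that meets as few regions as possible. A region counts once, however often the path returns to it. Kumar, Lai and Arora~\cite{kla} introduced the problem to measure how many sensors must fail before an intruder can pass unnoticed, and solved it for unit disks when the task is to cross a strip. It is also studied under the names \emph{obstacle removal} and \emph{minimum constraint removal}.

\subsection{Related Work}

The problem is NP-hard for line segments~\cite{acgk,tk}, and under the Exponential Time Hypothesis (ETH) it has no $2^{o(n)}$-time algorithm in general~\cite{egky}. For unit disks, constant-factor approximations were given by Bereg and Kirkpatrick~\cite{bk} and by Chan and Kirkpatrick~\cite{ck}.

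The work closest to ours is by Korman \etal~\cite{klss}. They consider unit disks, and more generally $\beta$-fat regions of similar size whose boundaries intersect $O(1)$ times per pair. If the \emph{ply} is $\ply$, that is, no point lies in more than $\ply$ regions, they obtain a $(1+\eps)$-approximation in time
\[
2^{O(\ply^4\beta^8\eps^{-4}\log(\beta\ply/\eps))}\,n^5 .
\]
Their scheme rests on an algorithm that is fixed-parameter tractable (FPT) in the resilience $k$.

Later work has treated more general shapes. After results of Eiben and Kanj~\cite{ek}, Eiben and Lokshtanov~\cite{el} proved that the problem is FPT in $k$ for all connected regions. Kumar \etal~\cite{klssx} lowered the time to $2.3146^kn^{O(1)}$ through a reduction to odd cycle transversal. Connected regions also admit a constant-factor approximation~\cite{klss21}. Since $k$ can be linear in $n$ even at constant ply, none of these results gives an exact polynomial-time algorithm in the setting of~\cite{klss}.

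Hauser~\cite{hauser} and Erickson and LaValle~\cite{erl} asked for the complexity of the problem when each region intersects only a constant number of others. Eiben and Kanj~\cite{ek} record this as open, also for convex polygons, and show that the latter case is FPT in $k$. A three-dimensional version is NP-hard~\cite{sa}.

\subsection{Results}

Our parameter is the \emph{inner resilience} $\sigma$ of $\regions$: the largest resilience between two points of a single region. Korman \etal~\cite{klss} bound this quantity for disks and fat regions, and use it to pay for shortcuts in their approximation. We use the same shortcuts to restrict the shape of an optimal path.

In Section~\ref{sec:fpt} we compute the resilience exactly in $2^{O(\sigma)}N^4$ time, where $N$ is the size of the arrangement (Theorem~\ref{thm:main}). The algorithm is deterministic and only needs the regions to be connected. In the setting of~\cite{klss} it takes
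\[
2^{O(\ply\beta^2)}\,n^4
\]
time (Theorem~\ref{thm:fat}). Thus the error $\eps$ disappears, and the dependence on each of $\ply$, $\beta$ and $n$ improves. The assumption on boundary intersections now serves only to bound $N$. If each region intersects at most $d$ others, the time is $2^{O(d)}N^4$, which answers the question of~\cite{hauser,erl} in the plane.

Section~\ref{sec:hard} gives matching lower bounds. Under ETH, the exponent cannot be lowered to $o(\ply)$ for convex quadrilaterals of constant fatness, nor to $o(\beta^2)$ for ply two. For such quadrilaterals, ply $O(\log n)$ is therefore the exact limit of polynomial time. If the sizes need not be similar, the problem is NP-hard for fat regions of ply two. We do not settle the case of unit disks with unrestricted ply.

Our algorithm also clarifies a statement in the abstract of~\cite{klss}, which announces NP-hardness for fat regions of bounded ply, including nearly square rectangles. The reduction given there uses rectangles of sizes $1\times(1+\eps)$ and $(1+\eps)\times1$, and stacks an unbounded number of copies of some of them. By Theorem~\ref{thm:fat}, the problem is polynomial for rectangles of these sizes when the ply is bounded.

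\section{Preliminaries}\label{sec:prelim}

Regions are compact and path-connected. As in~\cite{klss}, a region is \emph{$\beta$-fat} if it contains a disk and is contained in the concentric disk whose radius is $\beta$ times as large. It is a \emph{$\beta$-fat unit region} if the two radii are $1$ and $\beta$.

We assume that the arrangement of $\regions$ is given. Add a point at infinity, and refine the arrangement to a topological triangulation of the sphere with $p$ and $q$ among its vertices. Let $G$ be the graph of its barycentric subdivision. Then $G$ is a plane triangulation, and its number $N$ of vertices is linear in the size of the arrangement. Each vertex of $G$ stands for a cell: a vertex, an open edge or an open triangle. The cells visited by a curve induce a connected subgraph of $G$, and a path of $G$ can be followed by a curve that visits only its cells. So we may work in $G$, and regard each region as a connected set of vertices.

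For a walk $W$, let $r(W)$ be the number of regions that contain a vertex of $W$. Let $r(x,y)$ be the minimum of $r(W)$ over all walks from $x$ to $y$. This function is symmetric and satisfies the triangle inequality. We fix an integer $\sigma\ge1$ such that
\[
r(x,y)\le\sigma\quad\text{whenever $x$ and $y$ lie in a common region.}
\]
The case $x=y$ shows that no vertex lies in more than $\sigma$ regions.

Next we describe paths by equations over $\Z_2$. The idea, and the resulting use of odd cycle transversal, are due to Kumar \etal~\cite{klssx}. We need a version with a variable for each face, so that the equations can be divided along cycles of $G$.

Assume $p\ne q$ and fix any path $\pi$ from $p$ to $q$. Write $\pi(e)=1$ if the edge $e$ is on $\pi$, and $\pi(e)=0$ otherwise. A \emph{labeling} is a map $h$ from the faces of $G$ to $\Z_2$. Let $J(h)$ be the set of edges $e$ whose two faces $f,f'$ satisfy $h(f)+h(f')\ne\pi(e)$. We say that $h$ \emph{avoids} a vertex set $X$ if no edge of $J(h)$ has an endpoint in $X$.

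\begin{lemma}\label{lem:parity}
For every labeling $h$, the set $J(h)$ contains a path from $p$ to $q$, and this path misses every set avoided by $h$. Every path from $p$ to $q$ equals $J(h)$ for some $h$.
\end{lemma}
\begin{proof}
In a plane graph, the edge sets with all degrees even are exactly the boundaries of sets of faces. Hence the sets $J(h)$ are exactly the edge sets whose vertices of odd degree are $p$ and $q$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:equations}
Let $X$ be a nonempty connected vertex set, let $E_X$ be the set of edges with an endpoint in $X$, and let $y_X$ be a new variable. In $O(|E_X|)$ time we can write down equations of the form $y_X+h(f)=c$, where $f$ is a face incident with $X$, such that $h$ avoids $X$ if and only if some value of $y_X$ satisfies all of them.
\end{lemma}
\begin{proof}
Since $X$ is connected, the duals of the edges of $E_X$ connect the faces incident with $X$. Take a spanning tree of this dual subgraph. Choose a function $c$ on these faces with $c(f)+c(f')=\pi(e)$ for each tree edge $e$ between $f$ and $f'$. For every $e\in E_X$, with faces $f$ and $f'$ in either order, write
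\[
y_X+h(f)=c(f),\qquad y_X+h(f')=c(f)+\pi(e).
\]
The sum of these two equations says that $e\notin J(h)$. Conversely, if $h$ avoids $X$, then $h+c$ is constant along the tree, and this constant is a valid value of $y_X$.
\end{proof}

We call these the \emph{equations of $X$}. All regions together have $O(\sigma N)$ equations. To \emph{delete} a variable is to discard the equations in which it occurs.

\begin{lemma}\label{lem:oct}
Consider $L$ linear equations over $\Z_2$, each with one or two variables, where some variables are marked as deletable. In $2^{O(b)}L$ time we can find a smallest set of deletable variables whose deletion makes the system solvable, together with a solution, or report that no such set has size at most $b$.
\end{lemma}
\begin{proof}
Add an undeletable variable $o$ and replace each equation $y=c$ by $y+o=c$. This preserves solvability, since all variables can now be complemented together. Replace each equation $y+y'=0$ by $y+u=1$ and $u+y'=1$, with a new undeletable variable $u$. The system has become a graph, and it is solvable if and only if the graph is bipartite.

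Replace each undeletable vertex by $b+1$ nonadjacent twins. A minimum odd cycle transversal of size at most $b$ contains none of them, since a deleted twin could be restored with the color of a surviving one. Such a transversal can be found, or shown not to exist, in $4^bb^{O(1)}$ times linear time~\cite{ioy,rs}.
\end{proof}

Applying this to the equations of all regions, with only the variables $y_D$ deletable, gives the following form of the FPT result of~\cite{klssx}.

\begin{corollary}\label{cor:short}
For any vertices $x,y$ we can test whether $r(x,y)\le b$, and if so find an optimal path, in $2^{O(b)}\sigma N$ time.
\end{corollary}

In particular, the least valid $\sigma$ can be found in $2^{O(\sigma)}N^3$ time, so we assume that $\sigma$ is known.

\section{Fixed-parameter tractability}\label{sec:fpt}

Let $\rho$ be an optimal path from $p$ to $q$, and let $k=r(\rho)$. The \emph{level} of a vertex $x$ is $\lambda(x)=r(p,x)$.

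We begin with an outline. The path $\rho$ may return to the same level many times, and may reuse regions from long before. Nevertheless, we show that all its visits to one level are within resilience $O(\sigma)$ of each other. From a single such visit we can construct a cycle that separates $p$ from $q$, and on which only $O(\sigma)$ known regions can be met by $\rho$. Taking one cycle every $60\sigma$ levels divides the sphere into zones. Each zone contains only $O(\sigma)$ regions of the solution, so Lemma~\ref{lem:oct} can handle it, and a shortest path computation combines the zones. The levels are themselves resilience values. We only need those below $k$, however, so we can compute them outwards from $p$, as in Dijkstra's algorithm.

\begin{observation}\label{obs:level}
We have $\lambda(p)\le\sigma$ and $|\lambda(x)-\lambda(y)|\le r(x,y)$. If $x$ and $y$ are adjacent or lie in a common region, then $|\lambda(x)-\lambda(y)|\le\sigma$. All vertices on an optimal path from $p$ to $x$ have level at most $\lambda(x)$.
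\end{observation}

For adjacent vertices, this holds because appending one vertex to a walk adds at most $\sigma$ regions. The rest follows from the definitions.

\begin{lemma}\label{lem:band}
Let $a\le b$. At most $b-a+3\sigma$ of the regions met by $\rho$ have a vertex with level in $[a,b]$.
\end{lemma}
\begin{proof}
Let $\rho_1$ be the longest prefix of $\rho$ whose levels are all less than $a-\sigma$. Let $\rho_2$ be the longest suffix whose levels are all greater than $b+\sigma$. Either may be empty. A region met by $\rho_1$ has all its levels below $a$, and a region met by $\rho_2$ has all its levels above $b$. These two families are thus disjoint from each other and from the regions we are counting. If $\rho_1$ or $\rho_2$ is all of $\rho$, we are done.

Otherwise, the vertex after $\rho_1$ has level at least $a-\sigma$ and at most $r(\rho_1)+\sigma$. Hence $r(\rho_1)\ge a-2\sigma$. The vertex before $\rho_2$ has level at most $b+\sigma$, and an optimal path to it followed by $\rho_2$ reaches $q$. Hence $r(\rho_2)\ge k-b-\sigma$. This leaves at most $k-r(\rho_1)-r(\rho_2)\le b-a+3\sigma$ regions.
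\end{proof}

One passage through a wide range of levels uses nearly all the regions that Lemma~\ref{lem:band} allows. Any other long part of $\rho$ in that range must then reuse one of them.

\begin{lemma}\label{lem:close}
Let $10\sigma<\ell<k-9\sigma$. If $x$ and $z$ are vertices of $\rho$ with levels in $[\ell-2\sigma,\ell+2\sigma]$, then $r(x,z)\le23\sigma$.
\end{lemma}
\begin{proof}
Let $I=[\ell-9\sigma,\ell+9\sigma]$. A \emph{strand} is a maximal subpath of $\rho$ with all levels in $I$. By Lemma~\ref{lem:band}, the strands together meet at most $21\sigma$ regions.

The level of $p$ is below $I$, the level of $q$ is above $I$, and each step changes the level by at most $\sigma$. So some strand $P$ starts below level $\ell-8\sigma$ and ends above level $\ell+8\sigma$. By Observation~\ref{obs:level}, $P$ meets more than $16\sigma$ regions.

The first vertex of the strand containing $x$ has a level that differs from $\ell$ by more than $8\sigma$, and hence from $\lambda(x)$ by more than $6\sigma$. That strand therefore meets more than $6\sigma$ regions. As $16\sigma+6\sigma>21\sigma$, one of them is also met by $P$. The same holds for the strand containing $z$. We can thus walk from $x$ to $z$ along these strands, making two transfers between vertices of a common region. Each transfer adds at most $\sigma$ regions.
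\end{proof}

Put $\ell_i=60\sigma i$. A \emph{ring of index $i$} is a pair $(\Gamma,Z)$ with the following properties.
\begin{itemize}
\item $\Gamma$ is a simple cycle that separates $p$ from $q$, and all its levels are in $[\ell_i-25\sigma,\ell_i+24\sigma]$.
\item $Z$ is the vertex set of a subpath of $\Gamma$, possibly empty.
\item At most $48\sigma$ regions meet $\Gamma$ without meeting $Z$.
\end{itemize}
The regions in the last item are the \emph{doors} of the ring. The union of $Z$ and all regions that meet $Z$ is its \emph{fence}. The fence is empty or connected.

\begin{lemma}\label{lem:ring}
Let $i\ge1$ and $\ell_i+30\sigma\le k$, and suppose we know which vertices have level at most $\ell_i$. Let $N_i$ be the number of vertices with level in $(\ell_i-\sigma,\ell_i]$. In $2^{O(\sigma)}N_iN^2$ time we can construct at most $N_i$ rings of index $i$, such that $\rho$ misses the fence of at least one of them.
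\end{lemma}
\begin{proof}
Write $\ell=\ell_i$. Fix a path in the dual graph from a face at $p$ to a face at $q$. Call an edge set \emph{odd} if this path crosses it an odd number of times. A simple cycle that misses $p$ and $q$ separates them if and only if it is odd. An odd edge set with all degrees even splits into simple cycles, and one of these is odd.

Let $U$ be the set of faces with a vertex of level greater than $\ell$. It contains all faces at $q$ and none at $p$, so its boundary contains an odd simple cycle $C$. Each edge of $C$ lies in one triangle of $U$ and one triangle outside $U$. Hence all levels on $C$ are in $(\ell-\sigma,\ell]$.

We construct one ring for each vertex $z$ of $C$. A vertex $u$ of $C$ is \emph{near} if $r(z,u)\le24\sigma$, and \emph{far} otherwise. Note that $z$ is near. Using Corollary~\ref{cor:short}, find for each near $u$ a path $W_u$ from $z$ to $u$ with $r(W_u)\le24\sigma$. No far vertex lies on any of these paths.

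The near vertices cut $C$ into arcs whose inner vertices are far. If $z$ is the only near vertex, there is one arc, from $z$ to $z$. For an arc $A$ from $u$ to $v$, form the edge set $W_u+A+W_v$, with addition modulo two. All its degrees are even. The sum of these sets over all arcs is $C$, since each $W_u$ occurs twice. So one of them is odd, and contains an odd simple cycle $\Gamma$.

The inner vertices of this arc $A$ have degree two in the edge set. Thus $\Gamma$ contains all of them or none. Let $Z$ be the set of those it contains. Every other vertex of $\Gamma$ is on $W_u$ or $W_v$, so there are at most $48\sigma$ doors. Levels on these two paths differ from $\lambda(z)$ by at most $24\sigma$, which gives the required range. In particular $\Gamma$ misses $p$ and $q$, and so separates them. Hence $(\Gamma,Z)$ is a ring, and we found it in $2^{O(\sigma)}N^2$ time.

Since $C$ separates $p$ from $q$, some choice of $z$ lies on $\rho$. Suppose that for this $z$ the fence contains a vertex $x$ of $\rho$. Then $x$ equals, or shares a region with, a vertex $y\in Z$. So $\lambda(x)\in[\ell-2\sigma,\ell+\sigma]$, and Lemma~\ref{lem:close} gives
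\[
r(z,y)\le r(z,x)+\sigma\le24\sigma .
\]
This is impossible, because $y$ is far.
\end{proof}

\subsection{Solving the problem between consecutive rings}

Rings of consecutive indices are always nested. Indeed, let $\Gamma_i$ and $\Gamma_{i+1}$ be their cycles. Every vertex of $\Gamma_i$ can be reached from $p$ through levels at most $\ell_i+24\sigma$, while all levels on $\Gamma_{i+1}$ are at least $\ell_i+35\sigma$. So $\Gamma_i$ is on the $p$-side of $\Gamma_{i+1}$. The closed $q$-side of $\Gamma_{i+1}$ is connected and misses $\Gamma_i$, so it lies on the $q$-side of $\Gamma_i$. Moreover, the doors and the fence of a ring of index $i$ have all their levels within $26\sigma$ of $\ell_i$. They are therefore disjoint from the cycle, doors and fence of every ring of another index.

\begin{lemma}\label{lem:step}
Suppose we know an integer $t$ with $t\le r(p,q)\le t+\sigma$, and all vertices of level less than $t$, with their levels. Then we can compute $r(p,q)$ and an optimal path in $2^{O(\sigma)}N^3$ time.
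\end{lemma}
\begin{proof}
If $t<90\sigma$, use Corollary~\ref{cor:short}. Otherwise let $m\ge1$ be the largest integer with $\ell_m+30\sigma\le t$. Then
\[
\ell_m+30\sigma\le k<\ell_m+91\sigma,
\]
and we can apply Lemma~\ref{lem:ring} for $i=1,\dots,m$.

\medskip\noindent\textbf{The auxiliary graph.}
A \emph{state} of a ring declares each door $D$ to be deleted, or else gives a value to $y_D$. If the fence $F$ is nonempty, the state also gives a value to $y_F$. A ring has at most $2\cdot3^{48\sigma}$ states.

We build a directed graph with layers $0,\dots,m+1$. For $1\le i\le m$, layer $i$ has a node for each state of each constructed ring of index $i$. The cost of this node is its number of deleted doors. Layers $0$ and $m+1$ consist of a source and a sink, of cost zero and with no doors or fence.

Take a node in layer $i$ and a node in layer $i+1$. Their \emph{zone} is the open part of the sphere between their cycles. For $i=0$ it is the $p$-side of the single cycle, and for $i=m$ it is the $q$-side. We form a system whose undeletable variables are the labels of the faces in the zone. It consists of:
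\begin{enumerate}
\item the equations of every region $D$ whose vertices all lie in the zone, with $y_D$ deletable;
\item those equations of the fences and undeleted doors of the two nodes that involve a face of the zone, with the $y$-values fixed by the states.
\end{enumerate}
Apply Lemma~\ref{lem:oct} with $b=120\sigma$. If it succeeds, join the two nodes by an arc whose cost is the least number of deletions. We claim that a cheapest route from the source to the sink, counting both nodes and arcs, has cost exactly $k$.

\medskip\noindent\textbf{Every route gives a path.}
The cycles of a route are nested, so its zones partition the faces. The solutions on its arcs thus combine to one labeling $h$.

A door or nonempty fence of the $i$th ring is connected, meets $\Gamma_i$, and misses the other cycles. All its incident faces lie in the two zones next to $\Gamma_i$. Unless it is a deleted door, all its equations therefore hold, with the same $y$-value in both zones, and $h$ avoids it. Every other region that meets $\Gamma_i$ is contained in the fence, and so is avoided too. A region that meets none of the cycles lies in one zone, as do its incident faces. It is avoided unless it was deleted in that zone.

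By Lemma~\ref{lem:parity}, $J(h)$ contains a path from $p$ to $q$ that meets only deleted regions. Its resilience is at most the cost of the route.

\medskip\noindent\textbf{Some route costs at most $k$.}
Let $h$ be a labeling with $J(h)=\rho$. For each $i$, choose a ring whose fence is missed by $\rho$. Delete the doors met by $\rho$. The remaining doors and the fences are avoided by $h$, so Lemma~\ref{lem:equations} supplies their values. Each zone's system is then solved by $h$, once we delete the regions that lie in the zone and are met by $\rho$. No region is charged twice, so the total cost is at most $k$. It remains to check that each zone needs at most $120\sigma$ deletions.

Let $\rho'$ be the prefix of $\rho$ up to its first vertex on $\Gamma_i$, and let $\rho''$ be the suffix from its last vertex on $\Gamma_{i+1}$. The levels of these two vertices give
\[
r(\rho')\ge\ell_i-25\sigma,\qquad r(\rho'')\ge k-\ell_{i+1}-24\sigma .
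\]
No region meets both $\rho'$ and $\rho''$, since it would meet both cycles. No region lying in the zone meets either. So $\rho$ meets at most $k-r(\rho')-r(\rho'')\le109\sigma$ regions lying in the zone. For $i=0$ we omit $\rho'$ and get at most $84\sigma$. For $i=m$ we omit $\rho''$ and get at most $k-\ell_m+25\sigma<116\sigma$. This proves the claim.

\medskip\noindent\textbf{Running time.}
Since $\sum_iN_i\le N$, the rings are built in $2^{O(\sigma)}N^3$ time and there are $2^{O(\sigma)}N$ nodes. Each pair of nodes in consecutive layers gives $O(\sigma N)$ equations, and is handled in $2^{O(\sigma)}N$ time.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\regions$ be a collection of connected regions in the plane with inner resilience at most $\sigma$, whose arrangement has size $N$. A path of minimum resilience between two given points can be computed in $2^{O(\sigma)}N^4$ time.
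\end{theorem}
\begin{proof}
We compute the level of every vertex. At first only $\lambda(p)$ is known; it is the number of regions containing $p$. Among the known vertices that have an unknown neighbor, let $x$ have the least level $t$, and let $q'$ be an unknown neighbor of $x$.

Every unknown vertex $y$ has level at least $t$. Indeed, an optimal path from $p$ to $y$ contains a known vertex followed by an unknown one, and the level of that known vertex lies between $t$ and $\lambda(y)$. Also $\lambda(q')\le t+\sigma$. So Lemma~\ref{lem:step}, with $q'$ as the target, yields $\lambda(q')$ and an optimal path. We repeat this fewer than $N$ times.
\end{proof}

We have not tried to optimize the constant in the exponent.

\subsection{Application to fat regions}

A curve that stays inside a region $D$ meets only $D$ and the regions intersecting $D$. This already settles the case of bounded overlap.

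\begin{corollary}\label{cor:degree}
If the regions are connected and each intersects at most $d\ge1$ others, then the resilience can be computed in $2^{O(d)}N^4$ time.
\end{corollary}

For fat regions we use the packing argument of Korman \etal~\cite{klss}.

\begin{theorem}\label{thm:fat}
Let $\regions$ be a collection of $n$ connected $\beta$-fat unit regions of ply $\ply$. A path of minimum resilience between two given points can be computed in $2^{O(\ply\beta^2)}N^4$ time. If each region is bounded by $O(1)$ simple closed curves and any two boundaries intersect $O(1)$ times, this is $2^{O(\ply\beta^2)}n^4$. For unit disks it is $2^{O(\ply)}n^4$.
\end{theorem}
\begin{proof}
Let $D$ be a region with center $c$. Every region that meets $D$ has its unit disk within distance $2\beta+1$ of $c$. These unit disks cover no point more than $\ply$ times. Comparing areas, there are at most $\ply(2\beta+1)^2$ such regions, including $D$. Hence $\sigma\le\ply(2\beta+1)^2$, and Theorem~\ref{thm:main} applies. Under the assumption on the boundaries, the same count gives $N=O(\ply\beta^2n)$. Unit disks are the case $\beta=1$.
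\end{proof}

\section{Lower bounds}\label{sec:hard}

We reduce from vertex cover. Let $H$ be a graph of maximum degree three with $M$ edges and no isolated vertices, and let $\vc(H)$ be the size of a smallest vertex cover. Computing $\vc(H)$ is NP-hard~\cite{gjs}. Under ETH, there is a $\delta>0$ such that it cannot be done in $O(2^{\delta M})$ time~\cite{ipz,js}.

The first reduction borrows its plan from~\cite{klss}: subdivide each edge an even number of times, wind the odd cycles around $p$, and use stacked walls to force a path across every edge. The added point is to keep the ply linear in $M$. We use a spiral with $O(M)$ obstacles per turn, so that going through a wall saves only $O(M)$.

Put $w=2M$. A \emph{link} is a pair $(a,a')$ of integers, called \emph{sites}, whose \emph{length} $a'-a$ is in $\{w-1,w,w+1,w+2\}$. It starts at $a$ and ends at $a'$. Two links are \emph{adjacent} if one ends where the other starts.

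\begin{lemma}\label{lem:links}
In polynomial time we can construct links with sites in $[0,(w+M+5)w]$, at most four per site, whose adjacency graph $H'$ satisfies $\vc(H')=\vc(H)+M(w+M+2)$.
\end{lemma}
\begin{proof}
We say that the site $sw+j$, with $0\le j<w$, has \emph{turn} $s$ and \emph{position} $j$. Assign distinct positions to the $w$ half-edges of $H$, so that those at a vertex $v$ are consecutive and begin at $j_v$. Represent $v$ by the link $(j_v,j_v+w)$. For its half-edge in position $j$, start a chain with the link $(j_v+w,j+2w)$.

Number the edges $0,\dots,M-1$. Odd--even transposition sort realizes any permutation of $w$ positions in $w$ rounds of disjoint adjacent swaps. Following it, we extend each chain by $w$ links, so that the chains have distinct positions in every turn from turn $2$ on, and the two chains of edge $e$ reach the sites $B+2e$ and $B+2e+1$. Here $B=(w+2)w$.

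Extend the first of these chains by $M+1$ links of length $w$. Extend the second by $M-1$ links of length $w+2$ and then one of length $w+1$. Both now end at $B+2e+(M+1)w$. Add one last link of length $w$ starting there.

The sites used in this last phase are the even numbers $B+2e+sw$ and the odd numbers $B+2e+1+s(w+2)$. Different pairs $(e,s)$ give different sites, so no unintended adjacency arises. Thus $H'$ is obtained from $H$ by inserting $2(w+M+2)$ vertices into every edge. Inserting two vertices into an edge raises the vertex cover number by exactly one, which gives the formula.
\end{proof}

We now draw the links. Let $T=(w+M+7)w$. For $-w\le a\le T$, let $P_a$ be a rational point within distance $1/w$ of
\[
(w+a/w)\,\bigl(\cos(2\pi a/w),\ \sin(2\pi a/w)\bigr).
\]
Let $\Sigma$ be the polygonal spiral through these points, and let $I_a$ be the middle third of the segment $P_aP_{a+1}$. The link $(a,a')$ is drawn as the convex hull of $I_a\cup I_{a'}$. For $-w\le a<T-w$, the \emph{wall} $Q_a$ is the convex hull of the middle thirds of $P_aP_{a+w}$ and $P_{a+1}P_{a+w+1}$.

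We may assume that $w$ is large. For bounded $i$ and $j$ we have
\[
P_{a+i+jw}=P_a+iu_a+jv_a+O(1/w),
\]
where $v_a$ is a radial unit vector, and $u_a$ is orthogonal to it and has length between $6$ and $19$. Locally, then, the picture is a slightly perturbed rectangular grid. In the unperturbed grid, the turns of $\Sigma$ are horizontal lines, the walls fill the middle third of each strip between them, and the links are parallelograms spanning one strip. The following properties hold in the grid and persist for large $w$.
\begin{enumerate}
\item[(i)] Links and walls are convex quadrilaterals of diameter $O(1)$, each containing a disk of radius $\Omega(1)$. Every point lies in $O(1)$ of them.
\item[(ii)] No wall meets $\Sigma$. The link $(a,a')$ meets $\Sigma$ only in $I_a$, from the outer side, and in $I_{a'}$, from the inner side.
\item[(iii)] Consecutive walls share a side. The link $(a,a')$ meets a wall $Q_c$ with $|c-a|\le2$.
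\end{enumerate}
Let $\regions$ consist of the links and $20w$ copies of every wall. Let $p$ be the origin and $q=2P_T$.

\begin{lemma}\label{lem:spiral}
In this instance, $r(p,q)=\vc(H')$.
\end{lemma}
\begin{proof}
Take a vertex cover of $H'$. At each site, it contains all links ending there or all links starting there. Go straight from $p$ to $P_{-w}$, follow $\Sigma$ to $P_T$, and go straight to $q$. The first and last segments meet no region. Pass each $I_a$ slightly on the inner side if the cover contains all links ending at $a$, and slightly on the outer side otherwise. By (ii), this path meets only links of the cover.

Conversely, let $\gamma$ be a path from $p$ to $q$. Let $S$ contain the links met by $\gamma$. For every wall $Q_c$ met by $\gamma$, add to $S$ all links with a site in $[c-2w,c+2w]$. This adds at most $4(4w+1)\le20w$ links per wall, so $|S|\le r(\gamma)$.

Suppose that two adjacent links $(a',a)$ and $(a,a'')$ are both outside $S$. Then $\gamma$ misses them, and it misses every wall $Q_c$ with $|c-a|\le2w$. By (iii), the first link meets a wall with index within $4$ of $a-w$, and the second meets a wall with index within $2$ of $a$. The two links, together with the walls between these indices, contain a closed curve that winds once around $p$. This curve stays within distance $|P_T|$ of $p$, so it separates $p$ from $q$. As $\gamma$ misses the curve, we have a contradiction. Hence $S$ is a vertex cover.
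\end{proof}

A small enough enlargement of compact regions does not change the resilience. So the copies can be perturbed into general position if desired.

\begin{theorem}\label{thm:ply}
Assume ETH. There is a constant $\beta_0$ such that, for convex quadrilaterals that are $\beta_0$-fat unit regions, the resilience cannot be computed in $2^{o(\ply)}n^{O(1)}$ time. If $g(n)\to\infty$, it cannot be computed in polynomial time on such instances of ply at most $g(n)\log n$.
\end{theorem}
\begin{proof}
By (i), after scaling, the regions above are $\beta_0$-fat unit regions for a constant $\beta_0$. There are $O(M^3)$ of them, and the ply is $O(M)$. Lemmas~\ref{lem:links} and~\ref{lem:spiral} give the first claim.

For the second, fix any $\eta>0$ and add disjoint quadrilaterals far away until $n=\lceil2^{\eta M}\rceil$. For large $M$, the ply is at most $g(n)\log n$. An $O(n^c)$-time algorithm would thus compute $\vc(H)$ in $2^{O(c\eta M)}$ time for every $\eta>0$, contrary to ETH.
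\end{proof}

\subsection{Extension to other shapes and sizes}

To treat the dependence on $\beta$ and on the sizes, we start from a simple vertex cover instance with thin regions, in the spirit of~\cite{ek,egky}, and attach a disk to each region.

\begin{lemma}\label{lem:attach}
Let $H$ have $\nu$ vertices, let $n=2\nu+1$, and let $\eta>0$. Let $K_1,\dots,K_n$ be disks of ply at most $\ply-1$ that miss the origin, and whose centers $c_j$ lie in distinct directions from it. In polynomial time we can construct points $p,q$ and connected regions $D_j\supseteq K_j$ of constant complexity and ply at most $\ply$, such that $D_j$ lies within distance $|c_j|+\eta$ of $c_j$, and $r(p,q)=\vc(H)$.
\end{lemma}
\begin{proof}
Take a square around the origin that has diameter less than $\eta/2$ and misses all the disks. Inside it draw the boundaries of $\nu+1$ nested rectangles. For each edge of $H$, draw a vertical segment that cuts completely through all the rectangles. Split it at a point inside the innermost rectangle, and give one closed half to each endpoint of the edge. Place $p$ and $q$ inside the innermost rectangle, to the left and to the right of all the segments.

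Join the at most three halves belonging to each vertex. Together with the rectangles, this gives $n$ connected sets. Join the $j$th set to the point where the ray towards $c_j$ leaves the square. All these connections can be drawn in the square, outside the innermost rectangle, with $O(1)$ bends each and with no point in three sets. Continue the $j$th set along its ray to $c_j$, add $K_j$, and thicken the curves slightly. Outside the square the rays are disjoint, so the ply is at most $\ply$.

A path that meets at most $\nu$ regions misses some rectangle boundary. It stays inside that rectangle and crosses every vertical segment, so the vertices whose regions it meets form a cover. Conversely, given a cover, we stay in the innermost rectangle and cross each segment in a half that belongs to the cover. As $\vc(H)\le\nu$, we get $r(p,q)=\vc(H)$.
\end{proof}

\begin{theorem}\label{thm:beta}
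The following hold for connected regions of constant complexity.
\begin{enumerate}
\item[(a)] Under ETH, the resilience of $\beta$-fat unit regions of ply $\ply$ cannot be computed in $2^{o(\ply\beta^2)}n^{O(1)}$ time, even if $\ply\ge2$ is fixed.
\item[(b)] For every fixed $\beta>1$, the problem is NP-hard for $\beta$-fat regions of arbitrary sizes and ply two.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), let $2\le\ply\le n$. Divide $n$ unit disks into $\lceil n/(\ply-1)\rceil$ groups of at most $\ply-1$. Center each group very close to its own nonzero point of the grid $3\Z^2$, using the points nearest to the origin. Lemma~\ref{lem:attach} with $\eta=1$ gives $\beta$-fat unit regions with $\beta=O(\sqrt{n/\ply})$. Thus $\ply\beta^2=O(M)$, and the claim follows.

For (b), give $K_j$ radius $R^j$, and place its center so that $|c_j|/R^j$ lies between $(2+\beta)/3$ and $(1+\beta)/2$. If $R$ is a large enough constant, depending on $\beta$, the disks are disjoint. Lemma~\ref{lem:attach} with $\eta=(\beta-1)/2$ gives $\beta$-fat regions of ply two. All coordinates have polynomially many bits.
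\end{proof}

Both reductions use regions that pass completely through one another, which disks cannot do. For unit disks, Theorem~\ref{thm:fat} gives polynomial time up to ply $O(\log n)$. Whether the restriction on the ply can be removed for them remains open.

\end{document}
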